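\documentclass[10pt,reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\Os}{\mathrm{O}^*}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\id}{\mathrm{id}}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}

\title[A Product Formula for the Ricci Flow]{Time Slicing by Heat Flow and a Product Formula for the Ricci Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gigli and Mantegazza deform a Riemannian metric by letting every point diffuse for a short time and measuring the resulting probability measures in the Wasserstein distance. This deformation is tangent to the Ricci flow, but it is not a semigroup.

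We prove that it generates the Ricci flow. On every closed manifold its iterates converge uniformly to the Ricci flow, along arbitrary partitions of any compact time interval before the first singularity. The initial metric need only be H\"older continuous.
\end{abstract}

\maketitle

\section{Introduction}

The Ricci flow is defined by a differential equation, and one would like to construct it from operations that involve no curvature tensor. McCann and Topping \cite{MT} showed that supersolutions are characterized by the contraction of Wasserstein distances between diffusions. Gigli and Mantegazza \cite{GM} then proposed a construction. One sends each point $x$ to the heat kernel measure $p_\tau(x,\cdot)\,dv$ and pulls back the Wasserstein metric. This gives a new metric $\G_\tau g$, and they proved that its derivative at $\tau=0$ is $-2\Ric$, in an integrated sense along geodesics. The construction has been extended to weighted manifolds by Carfora \cite{Ca} and studied on singular spaces by Erbar and Juillet \cite{EJ}.

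These results concern a single application of $\G_\tau$, which does not solve the Ricci flow equation. One expects to obtain the Ricci flow by restarting the construction after ever shorter times. To our knowledge it has remained open whether this works, even for smooth metrics and on a short interval. Abstract product formulas such as those in \cite{CHMM} assume stability of the iteration, which is exactly what is in question.

Our method comes from B\"ar's path integral formula for the heat kernel \cite{B}, see also \cite{BP}. There a long product of kernels is compared with a true semigroup by exchanging one factor at a time. The exchange is harmless if the factors differ by a power $\tau^\beta$, $\beta>1$, with Gaussian control, and the kernel is simplified through a chain of such modifications. We carry this over to a nonlinear flow. In Section~\ref{sec:ricci} we define \emph{Ricci-related} steps and show in Proposition~\ref{prop:replace} that all of them generate the Ricci flow. In Section~\ref{sec:GM} we show that $\G$ is Ricci-related. The reason is Lemma~\ref{lem:lin}: in harmonic coordinates $\G_\tau$ agrees with the heat flow of the metric coefficients up to a quadratic error. This holds at all frequencies, and in a norm one derivative stronger than that of the given metric.

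The product formula is Theorem~\ref{thm:main}. It holds up to the first singular time and for initial metrics of any H\"older class, which need not satisfy any curvature bound. The convergence takes place on $M$ itself, without reparametrization. It does not cover merely continuous initial metrics, for which a Ricci flow is known to exist \cite{Si,KL,BG}, or the singular spaces considered in \cite{GM,EJ}.

\section{Time-sliced flows}

Let $M$ be a closed connected $n$-manifold. We fix $a\in(0,1)$ and put $\gamma:=1+a/2$. For real $k\ge0$ let $\|\cdot\|_k$ be the norm of $C^k$ in a fixed finite atlas; it is a H\"older norm if $k$ is not an integer. A \emph{metric} is a Riemannian metric of class $C^a$. Laplacians are nonpositive.

\begin{definition}
A \emph{step} is a family of maps $\A_\tau$, $\tau>0$, from metrics to metrics which commute with pull-back by $C^{1+a}$-diffeomorphisms. Let $\PP=(0=t_0<\dots<t_r=T)$ be a partition, $\tau_j:=t_j-t_{j-1}$ and $|\PP|:=\max_j\tau_j$. The \emph{time-sliced flow} of a metric $g_0$ is
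\[
g_j^\PP:=\A_{\tau_j}\circ\dots\circ\A_{\tau_1}(g_0),\qquad j=0,\dots,r .
\]
\end{definition}

\begin{ex}[The Gigli--Mantegazza step]
Let $P_\tau$ be the heat semigroup of $g$ and $p_\tau(x,z)$ its kernel with respect to the Riemannian volume $dv$. For $v\in T_xM$ and $\psi\in H^1(M)$ put
\[
\ell_v(\psi):=d(P_\tau\psi)_x(v),\qquad \E_x(\psi):=P_\tau(|d\psi|_g^2)(x),
\]
and define
\begin{equation}\label{eq:G}
\G_\tau g(v,v):=\sup_\psi\big(2\ell_v(\psi)-\E_x(\psi)\big).
\end{equation}
This is the squared norm of $\ell_v$ dual to $\E_x$. The maximizer solves $\mathrm{div}(p_\tau\nabla\psi)=-\partial_vp_\tau$, so \eqref{eq:G} is the tensor of \cite{GM}.

The kernel is positive and of class $C^{1+a}$ in $x$, hence $\G_\tau g$ is of class $C^a$. If $\ell_v=0$, then $v$ annihilates all eigenfunctions and hence all $P_s\psi$, $s>0$. For smooth $\psi$ we have $P_s\psi\to\psi$ in $C^1$, so $v=0$. Thus $\G$ is a step. It satisfies $\G_{\lambda\tau}(\lambda g)=\lambda\G_\tau g$.
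\end{ex}

\begin{rem}
By \eqref{eq:G}, $\G_\tau g$ is the smallest metric $g'$ such that $|dP_\tau\psi|^2_{g'}\le P_\tau(|d\psi|_g^2)$ for all $\psi$. The time-sliced flow therefore shrinks the metric at each stage as far as this contraction property permits.
\end{rem}

\textbf{Warning.} No step can improve the regularity of a metric in given coordinates, because it commutes with rough diffeomorphisms. Nor does tangency to the Ricci flow give any control of the iterates. The map $g\mapsto g-2\tau\Ric(g)$ is tangent too, and it loses two derivatives each time it is applied.

\section{Time slicing and the Ricci flow}\label{sec:ricci}

We use DeTurck's gauge \cite{DT}. Given a smooth background metric $\bar g$, put $W(g)^k:=g^{ij}(\Gamma_{ij}^k-\bar\Gamma_{ij}^k)$. In any smooth chart the equation $\partial_tg=-2\Ric+\Lie_Wg$ reads
\begin{equation}\label{eq:DT}
\partial_tg=g^{ij}\partial_i\partial_jg+\partial g*\partial g-\Lie_{g^{ij}\bar\Gamma_{ij}}g .
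\end{equation}
Here $*$ denotes bilinear expressions whose coefficients are smooth functions of $g$.

For every metric $g_0$ there is a short-time solution $\tilde g$ with $\|\tilde g(t)\|_k\le C_kt^{(a-k)/2}$ for $k\ge a$. In particular
\begin{equation}\label{eq:W}
\int_0\|W(\tilde g(t))\|_{1+a/2}\,dt<\infty ,
\end{equation}
so the flow $\Psi_t$ of $-W(\tilde g(t))$ consists of $C^{1+a/2}$-diffeomorphisms. We call $g(t):=\Psi_t^*\tilde g(t)$ the \emph{Ricci flow of $g_0$}. For $t>0$ it is the pull-back of a smooth Ricci flow by one fixed diffeomorphism, and so it has a maximal existence time $T_{\max}$. For smooth $g_0$ it is Hamilton's flow.

Fix $T<T_{\max}$. The geometry is uniformly bounded for positive times up to $T$. Hence $\tilde g$ extends to $[0,T]$ if we replace the background by the current metric at finitely many switching times. Given a fine partition, we keep these backgrounds and move the switching times to nearby partition points. This changes neither $g(t)$ nor the constants below.

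Call a solution $u$ of \eqref{eq:DT} \emph{admissible from time $s$} if $\|u(s)-\tilde g(s)\|_a\le\delta_0$. For small $\delta_0>0$ the following hold.
\begin{itemize}
\item[(D1)] Every such initial value has a solution on $[s,T]$. It is uniformly positive, and $\|u(t)\|_k\le C_k(t-s)^{(a-k)/2}$ for $k\ge a$.
\item[(D2)] If also $\|u(s)\|_\gamma\le As^{(a-\gamma)/2}$ and $t\le2s$, then $\|u(t)-u(s)\|_k$ for $k=0,1$ and $\|u(t)\|_k$ for $k\ge\gamma$ are at most $C_{k,A}\,s^{(a-\gamma)/2}(t-s)^{(\gamma-k)/2}$.
\item[(D3)] If $u,u'$ are admissible from time $s$ and $w:=u'-u$, then $\|w(t)\|_k\le C_k(t-s)^{-k/2}\|w(s)\|_0$.
\item[(D4)] Suppose in addition that $u$ is admissible from time $s-\tau$ and that $\vartheta:=\|w(s)\|_0+\tau^{\gamma/2}\|w(s)\|_\gamma\le\delta_0$. Then for $s<t\le s+\tau$ and $k\le\gamma$,
\[
\|w(t)\|_k\le C\vartheta\tau^{-k/2},\qquad\|w(t)\|_2\le C\vartheta\tau^{-\gamma/2}(t-s)^{\gamma/2-1}.
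\]
\end{itemize}
These are the standard Schauder estimates \cite{Fr,Lu} for \eqref{eq:DT} and for the linear system satisfied by $w$. The first and zeroth order coefficients of that system are $\OO((t-s)^{(a-1)/2})$ and $\OO((t-s)^{a/2-1})$. For (D2) and (D4) one first rescales parabolically by $s$ and by $\tau$, respectively. Compare also \cite[Sec.~3]{BG}.

We measure the error of a step of length $\tau$ ending at time $t$ against
\[
\theta(t,\tau):=t^{3a/4-1}\,\tau^{1+a/8}.
\]

\begin{definition}\label{def:related}
A step $\A$ is \emph{Ricci-related} along $\tilde g$ if for each $A>0$ there are $C,\tau_0>0$ with the following property. Let $\tau\le\tau_0$, and let $[t-\tau,t]\subset[0,T]$ have no switching time in its interior. Let $u$ be admissible from time $t-\tau$. If $\tau\le t/2$, assume also that $\|u(t-\tau)\|_\gamma\le At^{(a-\gamma)/2}$. Then there is a $C^{1+a}$-diffeomorphism $\Phi$ such that $J:=\Phi_*\A_\tau(u(t-\tau))-u(t)$ satisfies
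\[
\|J\|_0+\tau^{\gamma/2}\|J\|_\gamma+\mathrm{dist}_{C^1}(\Phi,\Psi)\le C\,\theta(t,\tau).
\]
Here $\Psi$ is the flow of $-W(u)$ from time $t-\tau$ to time $t$.
\end{definition}

\begin{prop}\label{prop:replace}
Let $\A$ be Ricci-related along $\tilde g$. For all partitions of $[0,T]$ of sufficiently small mesh,
\[
\max_j\|g_j^\PP-g(t_j)\|_0\le C|\PP|^{a^2/18}.
\]
Moreover, there are $C^{1+a}$-diffeomorphisms $F_j$ with $\|(F_j)_*g_j^\PP-\tilde g(t_j)\|_a\le C|\PP|^{a/8}$.
\end{prop}

\begin{proof}
Choose $A$ such that $\|\tilde g(s)\|_\gamma\le\frac A2t^{(a-\gamma)/2}$ whenever $t/2\le s\le t$. Put $\theta_j:=\theta(t_j,\tau_j)$. Then
\begin{equation}\label{eq:theta}
\theta_j\le\tau_j^{a/8}\int_{t_{j-1}}^{t_j}s^{3a/4-1}\,ds .
\end{equation}
Starting with $u_0:=\tilde g$, we construct solutions $u_j$ on $[t_j,T]$, admissible from time $t_j$, such that
\begin{equation}\label{eq:tele}
\|u_j(t)-\tilde g(t)\|_k\le C|\PP|^{a/8}\,t^{3a/4-k/2}\qquad(0\le k\le\gamma,\ t\ge t_j).
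\end{equation}

Suppose $u_0,\dots,u_{j-1}$ are constructed. For small mesh, \eqref{eq:tele} shows that Definition~\ref{def:related} applies to $u_{j-1}$ on $[t_{j-1},t_j]$. It yields $\Phi_j$ and $J_j$. Let $u_j$ be the solution with $u_j(t_j)=u_{j-1}(t_j)+J_j$. It is admissible because $\|J_j\|_a\le C\tau_j^{-a/2}\theta_j\le C\tau_j^{3a/8}$.

We use (D4) for $t\le t_j+\tau_j$ and (D3) afterwards, and obtain
\[
\|u_j(t)-u_{j-1}(t)\|_k\le C\theta_j\,(t-t_{j-1})^{-k/2}\qquad(k\le\gamma).
\]
Now we exchange the factors one at a time, as in \cite{B}. By \eqref{eq:theta},
\[
\|u_j(t)-\tilde g(t)\|_k\le\sum_{i=1}^j\|u_i(t)-u_{i-1}(t)\|_k\le C|\PP|^{a/8}\int_0^t(t-s)^{-k/2}s^{3a/4-1}\,ds .
\]
Since $\gamma<2$, this is \eqref{eq:tele} with a constant independent of $j$.

Put $F_j:=\Phi_j\circ\dots\circ\Phi_1$. As $\A$ commutes with diffeomorphisms, $g_j^\PP=F_j^*u_j(t_j)$. This proves the second assertion.

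Let $\hat g:=u_{j-1}$ on $[t_{j-1},t_j)$. By (D3) and (D4) with $k=2$,
\[
\int_0^T\|\hat g-\tilde g\|_2\,dt\le C\sum_j\theta_j\big(1+\log(T/\tau_j)\big)\le C|\PP|^{a/9}.
\]
Together with \eqref{eq:tele} and (D1) this gives $\int_0^T\|W(\hat g)-W(\tilde g)\|_1\,dt\le C|\PP|^{a/9}$. The maps $F_j$ arise from the flow of $-W(\hat g)$ by inserting jumps of $C^1$-size $\OO(\theta_j)$, and $\sum\theta_j\le C|\PP|^{a/8}$. Gronwall's lemma gives
\[
\mathrm{dist}_{C^0}(F_j,\Psi_{t_j})\le C|\PP|^{a/9}.
\]
We apply it again to the linear equations for the differentials. By \eqref{eq:W} their coefficients differ in $L^1(dt)$ by $\OO((|\PP|^{a/9})^{a/2})$. Hence $\mathrm{dist}_{C^1}(F_j,\Psi_{t_j})\le C|\PP|^{a^2/18}$. The first assertion follows from
\[
g_j^\PP-g(t_j)=F_j^*\big(u_j(t_j)-\tilde g(t_j)\big)+(F_j^*-\Psi_{t_j}^*)\,\tilde g(t_j)
\]
because $\tilde g$ is bounded in $C^a$.
\end{proof}

\section{The Gigli--Mantegazza step}\label{sec:GM}

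\subsection{Rescaling and charts}
Throughout this section let $A,u,t,\tau$ be as in Definition~\ref{def:related}, with $\tau$ small. We divide all metrics by $\tau$ and put $g:=\tau^{-1}u(t-\tau)$. We then have to compare $\G_1g$ with the solution of \eqref{eq:DT} after time $1$. The diameter $D$ of $g$ is $\OO(\tau^{-1/2})$. Let $\iota:M\to\R^m$ be an isometric embedding for the background metric, rescaled in the same way. Put
\[
b:=t^{a/2}(\tau/t)^{1/2},\qquad\eps:=t^{a/2}(\tau/t)^{\gamma/2},\qquad\Lambda:=\log(1/\tau).
\]
Then $\tau=\OO(b^2)$, $b^2=\OO(\eps)$, $\eps\le b\le\tau^{a/2}$ and
\begin{equation}\label{eq:be}
\tau^{-a/8}\,b\eps=\theta(t,\tau).
\end{equation}
We write $f=\Os(\mu)$ if $|f|\le C_\eta\tau^{-\eta}\mu$ for every $\eta>0$, and $f=\OO(\tau^\infty)$ if $f$ is bounded by every power of $\tau$. All constants are uniform in $u$, $t$ and the base point. Euclidean balls about $0$ are denoted by $B_\rho$ and the Euclidean metric by $\delta$.

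\begin{lemma}\label{lem:charts}
Every $x_0\in M$ is the center of a smooth chart $y$ onto $B_{5\Lambda}$ with the following properties.
\begin{itemize}
\item[(a)] Write the rescaled solution as $\delta+h_s$, $0\le s\le1$, and put $h:=h_0$. Then $\|h_s\|_{C^a}=\Os(\eps)$ and $\partial^kh_s=\Os(\eps s^{(a-k)/2})$ for $k\ge1$.
\item[(b)] $\partial^k\bar\Gamma=\Os(b^{k+1})$ and $\partial^{k+1}\iota=\Os(b^k)$ for $k\ge0$.
\item[(c)] There is a $g$-harmonic chart $x$ centered at $x_0$ and covering $B_{4\Lambda}$ with $\|y-x\|_{C^{1+a}}=\Os(\eps)$. In this chart $g=\delta+h'$ with $\|h'\|_{C^a}=\Os(\eps)$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a chart of the atlas and change it affinely so that $g(x_0)=\delta$. If $\tau>t/2$, then $b$ and $\eps$ are comparable to $\tau^{a/2}$, and (a), (b) follow from (D1).

Let $\tau\le t/2$. Interpolation between $C^a$ and $C^\gamma$ gives $\partial g=\OO(b)$, and the $C^{\gamma-1}$-seminorm of $\partial g$ is $\OO(\eps)$. Replace $y^k$ by $y^k+\frac12\Gamma^k_{ij}(x_0)y^iy^j$. This makes $\partial g(x_0)=0$ at the cost of terms $\Os(b^2)$, and it has coefficients $\OO(b)$. So (b) holds, and (a) follows from (D2).

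For (c), solve $\Delta_gx=0$ with boundary values $y$, apply the Schauder estimate in divergence form to $y-x$, and subtract a constant.
\end{proof}

Let $e_s(z):=(4\pi s)^{-n/2}e^{-|z|^2/4s}$, and let $e^{s\Delta}$ be convolution with $e_s$. Before applying $e^{s\Delta}$ to a function on a chart we cut it off outside $B_{3\Lambda}$. On $B_\Lambda$ the choice of cutoff matters only up to $\OO(\tau^\infty)$.

\subsection{The heat kernel}
We work in the harmonic chart, where $\Delta_g=g^{ij}\partial_i\partial_j$. Let $q_s(x,z)\,dz=p_s(x,z)\,dv(z)$ and $q:=q_1$. We write $d$ for the distance of $g$ and $\bar\psi$ for the Euclidean mean of $\psi$ over $B_1$.

\begin{lemma}\label{lem:heat}
Let $\lambda>1$. For small $\tau$ the following hold.
\begin{itemize}
\item[(a)] For $z\in B_\Lambda$,
\[
\|q(\cdot,z)-e_1(\cdot-z)\|_{C^{2+a}(B_8)}\le\Os(\eps)\,e_\lambda(z)+\OO(\tau^\infty).
\]
\item[(b)] For all $x,z\in M$,
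\[
p_1(x,z)\ge c\,e^{-\lambda d(x,z)^2/4},\qquad\|p_1(\cdot,z)\|_{C^{2+a}(B_8)}\le Ce^{-d(x_0,z)^2/4\lambda}.
\]
\item[(c)] For $x\in B_8$, $\rho\ge0$ and $\psi\in H^1(M)$,
\[
\int_{d(x_0,z)\ge\rho}\|p_1(\cdot,z)\|_{C^{2+a}(B_8)}\,|\psi(z)-\bar\psi|\,dv(z)\le Ce^{-\rho^2/20}\,\E_x(\psi)^{1/2}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
The metric is uniformly bi-Lipschitz to $\delta$ on unit balls. So the parabolic Harnack inequality holds at scales up to $1$, and so does Davies' bound $p_s\le C_\lambda s^{-n/2}e^{-d^2/4\lambda s}$ for $s\le2$; see \cite{Da,SC}. With the interior Schauder estimate this gives the upper bound in (b). Shifts of the base point by a bounded distance are absorbed by changing $\lambda$.

For (a), cut off $h'$ and consider $g^{ij}\partial_i\partial_j$ on $\R^n$. Let $Z_s$ be the Gaussian with coefficients frozen at $z$. Then
\[
|Z_s-e_s|\le\Os(\eps)\,e_{\lambda s},\qquad|(g^{ij}\partial_i\partial_j-\partial_s)Z_s|\le\Os(\eps)\,s^{a/2-1}e_{\lambda s}.
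\]
Levi's series \cite[Ch.~1]{Fr} is summed by the semigroup property of $e_{\lambda s}$. It shows that the fundamental solution differs from $e_s$ by $\Os(\eps)e_{\lambda s}$. By the maximum principle on $B_{2\Lambda}$ it differs from $q_s$ by $\OO(e^{-c\Lambda^2})$. Hence
\begin{equation}\label{eq:levi}
|q_s(x,z)-e_s(x-z)|\le\Os(\eps)\,e_{\lambda s}(x-z)+\OO(\tau^\infty)\qquad(x,z\in B_\Lambda,\ s\le1).
\end{equation}
The difference solves the heat equation of $g$ with source $(g^{ij}-\delta^{ij})\partial_i\partial_je_s$. The Schauder estimate on $B_9\times[\frac12,1]$ gives (a).

For the lower bound fix a large $L$ and put $k:=\max\{1,\lceil d(x,z)^2/L^2\rceil\}$. Divide a shortest curve from $x$ to $z$ into $k$ equal pieces. In the semigroup identity for $k$ steps of time $1/k$, integrate only over the balls of radius $k^{-1/2}$ about the division points. Since \eqref{eq:levi} holds near every point of $M$, we get $p_1(x,z)\ge(c_ne^{-(L+3)^2/4})^k$. For large $L$ this is the claim.

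For (c) take $\lambda=1.1$ and cover $M$ by unit balls with bounded overlap. At most $C^{s+1}$ of them lie within distance $s$ of $x_0$. Join a ball $B'$ at distance $s$ to $x_0$ by a chain of balls along a shortest curve. The local Poincar\'e inequality and the lower bound in (b) give
\[
\int_{B'}|\psi-\bar\psi|\,dv\le C^{s+1}e^{\lambda s^2/8}\,\E_x(\psi)^{1/2}.
\]
Multiply by $e^{-s^2/4\lambda}$ and sum, noting that $\frac1{4\lambda}-\frac\lambda8>\frac1{12}$.
\end{proof}

Formula \eqref{eq:G} involves the heat kernel on all of $M$. To deal with its far part we need one crude estimate.

\begin{lemma}\label{lem:crude}
In the harmonic chart, $\|\G_1g\|_{C^{1+a}(B_6)}\le\tau^{-C}$.
\end{lemma}

\begin{proof}
Fix $x_1\in B_6$ and $z\in M$. By the spectral theorem, $f(w):=p_w(x_1,z)$ is holomorphic and uniformly bounded on the disc $|w-1|\le\frac12$. On the slit $[\frac12,1]$ the Harnack inequality gives $f\le Cf(1)$. Seen from $1+\sigma$, the circle has harmonic measure $\OO(\sqrt\sigma)$ in the slit disc. The two-constants theorem \cite{Ra} yields
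\[
\log f(1+\sigma)\le\log f(1)+C+C\sqrt\sigma\,|\log f(1)|.
\]
We have $|\log f(1)|\le CD^2$ by Lemma~\ref{lem:heat}(b). So $f(1+\sigma)\le Cf(1)$ for $\sigma:=D^{-4}$. By the Harnack inequality, $p_s(x,z)\le Cp_1(x_1,z)$ for $|x-x_1|\le\sqrt\sigma$ and $1-\sigma\le s\le1$.

The Schauder estimate now applies to $x\mapsto p_1(x,\cdot)/p_1(x_1,\cdot)\in L^\infty(M)$. On a ball of radius $cD^{-2}$ about $x_1$ this map takes values between $\frac12$ and $2$ and has $C^{1+a}$-norm $\OO(D^4)$. Thus the $\E_x$ are uniformly equivalent scalar products on $H^1(M)/\R$, with the same regularity in $x$. By Lemma~\ref{lem:heat}(c) with $\rho=0$, the functionals $\ell_v$ form a bounded $C^{1+a}$-family in the dual space. Since $\G_1g(v,v)=\langle\ell_v,\E_x^{-1}\ell_v\rangle$, the lemma follows.
\end{proof}

\subsection{First modification: localization}
Let $N$ be a large constant, to be fixed later, and put $R:=(N\Lambda)^{1/2}$ and $\BB:=B_R$. In this subsection $|x|\le1/R$ and $|v|=1$. For $z\in\BB$ the ratio $e_1(x-z)/e_1(z)$ is bounded above and below. Taking $\lambda$ close to $1$ in Lemma~\ref{lem:heat}(a), we see that
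\begin{equation}\label{eq:rel}
\|q(\cdot,z)-e_1(\cdot-z)\|_{C^{2+a}(B_1)}=\Os(\eps)\,e_1(z)\qquad(z\in\BB).
\end{equation}
For $\psi\in H^1(\BB)$ put
\[
\ell'_v(\psi):=\int_\BB\partial_vq\,(\psi-\bar\psi)\,dz,\qquad\E'_x(\psi):=\int_\BB g^{ij}\partial_i\psi\,\partial_j\psi\;q\,dz,
\]
where $\partial_v$ acts on $x$. Define $\G'(v,v):=\sup(2\ell'_v-\E'_x)$.

We will use the following inequality. For $\omega=e^{\sigma|z|^2}$ with $0\le\sigma\le\frac18$,
\begin{equation}\label{eq:hardy}
\int_\BB(1+|z|^2)(\psi-\bar\psi)^2\,\omega e_1\le C\int_\BB|\nabla\psi|^2\,\omega e_1 ,
\end{equation}
with $C$ independent of $R$ and $\sigma$. Without the term $|z|^2$ this is the Gaussian Poincar\'e inequality on a convex set. That term is then controlled by integrating the divergence of $z(\psi-\bar\psi)^2\omega e_1$, whose flux through $\partial\BB$ is nonnegative.

\begin{lemma}\label{lem:loc}
We have $\G_1g-\G'=\OO(\tau^{cN})$ on $B_{1/R}$, where $c>0$ does not depend on $N$.
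\end{lemma}

\begin{proof}
We have $|\partial_vq|\le C(1+|z|)e_1(z)$, so $\G'$ is bounded by \eqref{eq:hardy}. For $\psi\in H^1(M)$ we have $\E'_x(\psi)\le\E_x(\psi)$. Moreover $|\ell_v(\psi)-\ell_v'(\psi)|\le C\tau^{cN}\E_x(\psi)^{1/2}$ by Lemma~\ref{lem:heat}(c). Hence $\G_1g\le\G'+\OO(\tau^{cN})$.

Conversely, let $\psi$ be the maximizer for $\G'$, with $\bar\psi=0$. Test its Euler--Lagrange equation with $\omega\psi$ and put $I:=\int_\BB|\nabla\psi|^2\omega e_1$. By \eqref{eq:hardy} we get $cI\le C\sigma I+CI^{1/2}$. For a small fixed $\sigma$ it follows that $I\le C$. Therefore
\[
\int_{\BB\setminus B_{R-1}}(|\nabla\psi|^2+\psi^2)\,e_1\le Ce^{-\sigma(R-1)^2}.
\]
So cutting $\psi$ off in this shell changes $2\ell'_v-\E'_x$ by $\OO(\tau^{cN})$. The resulting function, extended by zero, is a competitor in \eqref{eq:G}.
\end{proof}

\subsection{Second modification: linearization}

\begin{lemma}\label{lem:lin}
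In the harmonic chart,
\[
\|\G_1g-\delta-e^{\Delta}h'\|_{C^\gamma(B_4)}=\Os(\eps^2).
\]
\end{lemma}

\begin{proof}
Let $\psi_v(z):=v\cdot z$. We substitute $\psi_v+\psi$ for $\psi$ in the definition of $\G'$ and get
\begin{equation}\label{eq:split}
\G'(v,v)=2\ell_v'(\psi_v)-\E_x'(\psi_v)+\langle\varrho_v,(\E_x')^{-1}\varrho_v\rangle,\qquad\varrho_v:=\ell_v'-\E_x'(\psi_v,\cdot).
\end{equation}

We give $H^1(\BB)/\R$ the norm $(\int_\BB|\nabla\psi|^2e_1)^{1/2}$. By \eqref{eq:rel}, the forms $\E'_x$ are uniformly equivalent to it and have $C^{1+a}$-norm $\Os(1)$ in $x\in B_{1/R}$. If we replace $q$ by $e_1(x-z)$ and $g$ by $\delta$, then $\varrho_v(\psi)$ becomes the boundary term
\[
-\int_{\partial\BB}e_1(x-z)\,(\psi-\bar\psi)\,v\cdot\frac z{|z|}.
\]
By the trace inequality and \eqref{eq:hardy}, this functional and its first two $x$-derivatives have norm $\OO(\tau^{cN})$. By \eqref{eq:rel} and \eqref{eq:hardy}, the replacement changes $\varrho_v$ by $\Os(\eps)$ in $C^{1+a}$. For large $N$, the last term in \eqref{eq:split} is therefore $\Os(\eps^2)$ in $C^{1+a}(B_{1/R})$.

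The function $\psi_v$ is harmonic. If we cut it off outside $B_{3\Lambda}$, then $P_1$ changes it on $B_8$ only by $\OO(\tau^\infty)$, and likewise its derivatives. By Lemma~\ref{lem:heat}(b) this gives $\ell'_v(\psi_v)=1+\OO(\tau^{cN})$ and $\int_\BB q\,dz=1+\OO(\tau^{cN})$. Also $g^{-1}=\delta-h'+\Os(\eps^2)$. By \eqref{eq:rel}, $\E_x'(\psi_v)$ thus equals $1-e^\Delta h'(v,v)$ up to a term $\Os(\eps^2)$ in $C^{1+a}$ and a term $\OO(\tau^{cN})$ in $C^0$.

With Lemma~\ref{lem:loc} we conclude that
\[
\G_1g-\delta-e^\Delta h'=E_1+E_2,\qquad\|E_1\|_{C^{1+a}}=\Os(\eps^2),\qquad\|E_2\|_{C^0}=\OO(\tau^{cN})
\]
on $B_{1/R}$. By Lemma~\ref{lem:crude}, $\|E_2\|_{C^{1+a}}=\OO(\tau^{-C})$ with an exponent independent of $N$. Since $\gamma<1+a$, interpolation gives $\|E_2\|_{C^\gamma}=\OO(\tau^2)$ once $N$ is fixed large enough. The argument applies equally to translates of the chart by vectors in $B_4$. Patching the balls of radius $1/R$ costs only a power of $R$.
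\end{proof}

\subsection{Third modification: change of gauge}
The regularity gained in Lemma~\ref{lem:lin} is visible only in harmonic charts. We transfer it to the smooth structure of $M$ by the map
\[
\Phi:=\pi\circ P_1\iota,
\]
where $\pi$ is the nearest point projection onto $\iota(M)\cong M$. This is one step of the diffusion-and-projection scheme for harmonic maps, see e.g.\ \cite{LY}. In the chart $y$ put
\[
V^k:=\sum_i\bar\Gamma_{ii}^k,\qquad\beta(h)^k:=\sum_i\big(\partial_ih_{ik}-\tfrac12\partial_kh_{ii}\big).
\]
By Lemma~\ref{lem:charts}(b), $V=\Os(b)$, $\partial V=\Os(\eps)$, and all higher derivatives of $V$ are $\Os(b\eps)$.

\begin{lemma}\label{lem:gauge}
The map $\Phi$ is a $C^{1+a}$-diffeomorphism. In the chart $y$,
\begin{align}
\Phi_*\G_1g&=\delta+e^\Delta h-\Lie_V\delta+\Os(b\eps)&&\text{in }C^\gamma(B_1),\label{eq:S}\\
\Phi&=\id+V-\int_0^1e^{s\Delta}\beta(h)\,ds+\Os(b\eps)&&\text{in }C^1(B_1).\label{eq:Phi}
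\end{align}
\end{lemma}

\begin{proof}
Write $y=x+\xi(x)$, and let $\iota$ also denote the expression of the embedding in the chart $y$. In the chart $x$ the embedding is
\[
\iota(x+\xi(x))=\iota(x)+d\iota(0)\,\xi(x)+\Os(b\eps).
\]
Up to $\OO(\tau^\infty)$, the operator $P_1$ fixes affine functions of $x$ and ignores the values outside the chart. By Lemma~\ref{lem:heat}(a) it differs from $e^\Delta$ by $\Os(\eps)$ as a map from $L^\infty$ to $C^{2+a}(B_8)$. The nonaffine part of $\iota$ is $\Os(b)$, and $e^\Delta\iota=\iota+\Delta\iota+\Os(b^3)$. Hence
\[
P_1\iota=\iota+\Delta\iota+d\iota\cdot e^\Delta\xi+\Os(b\eps)\qquad\text{in }C^{2+a}(B_8).
\]
The tangential part of $\Delta\iota$ is $d\iota\cdot V$. The derivatives of $y\circ\pi$ of order $k+1$ are $\Os(b^k)$. So, as a map from the chart $x$ to the chart $y$,
\begin{equation}\label{eq:Phixy}
\Phi(x)=x+V(x)+e^\Delta\xi(x)+\Os(b\eps)\qquad\text{in }C^{2+a}(B_8).
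\end{equation}
Thus $\Phi$ is a local diffeomorphism. It is uniformly close to the identity, hence homotopic to it, and therefore a diffeomorphism.

By Lemma~\ref{lem:lin} and \eqref{eq:Phixy},
\[
d\Phi^{-T}(\G_1g)\,d\Phi^{-1}=\delta+e^\Delta h'-\Lie_{V+e^\Delta\xi}\,\delta+\Os(b\eps)\qquad\text{in }C^\gamma(B_4).
\]
The explicit nonconstant terms are $\Os(\eps)$ with all derivatives. Composition with $\Phi^{-1}=\id+\Os(b)$ changes them by $\Os(b\eps)$. Next, $h'=h\circ(\id+\xi)+\Lie_\xi\delta+\Os(\eps^2)$ uniformly. A change of variables in the convolution gives
\[
e^\Delta h'=e^\Delta h+\Lie_{e^\Delta\xi}\,\delta+\Os(\eps^2),
\]
again with all derivatives. This proves \eqref{eq:S}.

Now write $x=y-\zeta(y)$, so that $\xi-\zeta=\Os(\eps^2)$ uniformly. Then \eqref{eq:Phixy} becomes
\[
\Phi=\id+V+(e^\Delta\zeta-\zeta)+\Os(b\eps)\qquad\text{in }C^1(B_1).
\]
The equation $\partial_i(\sqrt{\det g}\,g^{ij}\partial_jx)=0$ says that $\Delta\zeta=-\beta(h)+\mathrm{div}\,E$ with $\|E\|_{C^a}=\Os(\eps^2)$. We have $e^\Delta\zeta-\zeta=\int_0^1e^{s\Delta}\Delta\zeta\,ds$, and $\int_0^1e^{s\Delta}\mathrm{div}\,ds$ is bounded from $C^a$ to $C^1$. This proves \eqref{eq:Phi}.
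\end{proof}

\subsection{Comparison with the DeTurck flow}

\begin{lemma}\label{lem:DT}
The expansions \eqref{eq:S} and \eqref{eq:Phi} also hold with $\delta+h_1$ in place of $\Phi_*\G_1g$ and with the map $\Psi$ of Definition~\ref{def:related} in place of $\Phi$.
\end{lemma}

\begin{proof}
By \eqref{eq:DT}, $(\partial_s-\Delta)h_s=-\Lie_V\delta+S_s$, where
\[
S_s=h_s*\partial^2h_s+\partial h_s*\partial h_s+\bar\Gamma*\partial h_s+\partial\bar\Gamma*h_s .
\]
Lemma~\ref{lem:charts} gives $\partial^kS_s=\Os(b\eps\,s^{a/2-1-k/2})$ for $k=0,1$. By Duhamel's formula, on $B_2$,
\[
h_s=e^{s\Delta}h-s\,\Lie_V\delta+E_s,\qquad\partial^kE_s=\Os(b\eps\,s^{(a-k)/2})\quad(k=0,1,2).
\]
For $s=1$ this is the first claim.

We have $g^{ij}\Gamma_{ij}=\beta(h_s)+h_s*\partial h_s$. Therefore the DeTurck field satisfies
\[
-W_s=V-e^{s\Delta}\beta(h)+\Os(b\eps\,s^{a/2-1})\qquad\text{in }C^1(B_2).
\]
Moreover $\partial W_s=\Os(\eps s^{a/2-1})$ and $\partial^2W_s=\Os(\eps s^{(a-3)/2})$. The flow $\Psi_s$ of $-W_s$ satisfies $\Psi_s-\id=\Os(b\,s^{(1+a)/2})$ and $d\Psi_s-\id=\Os(\eps)$. So replacing $W_s\circ\Psi_s$ by $W_s$ in $\Psi=\id-\int_0^1W_s\circ\Psi_s\,ds$ causes an error $\Os(b\eps)$ in $C^1(B_1)$.
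\end{proof}

\subsection{Product formula for the Ricci flow}

\begin{thm}\label{thm:main}
Let $M$ be a closed manifold and let $g_0$ be a Riemannian metric of class $C^a$, $0<a<1$. Let $g(t)$, $0\le t<T_{\max}$, be its Ricci flow and let $T<T_{\max}$. There is a constant $C$ such that for every partition $\PP$ of $[0,T]$ of sufficiently small mesh,
\[
\max_j\big\|\G_{\tau_j}\circ\dots\circ\G_{\tau_1}(g_0)-g(t_j)\big\|_0\le C\,|\PP|^{a^2/18}.
\]
In particular,
\[
g(T)=\lim_{r\to\infty}(\G_{T/r})^r(g_0)
\]
uniformly on $M$.
\end{thm}

\begin{proof}
By Lemmas~\ref{lem:gauge} and \ref{lem:DT}, near every point of $M$ the difference $\Phi_*\G_1g-(\delta+h_1)$ is $\Os(b\eps)$ in $C^\gamma(B_1)$, and $\Phi-\Psi$ is $\Os(b\eps)$ in $C^1(B_1)$. We undo the rescaling and take $\eta=a/8$. By \eqref{eq:be} we obtain the estimate of Definition~\ref{def:related}. Thus $\G$ is Ricci-related along $\tilde g$, and Proposition~\ref{prop:replace} applies.
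\end{proof}

We have made no attempt to optimize the exponent. For smooth $g$, the distance of $\G_\tau g$ is the length metric induced by the Wasserstein distance $W_2$ between heat kernel measures \cite{GM}, and $\G_\tau g$ is again smooth. The theorem then becomes a statement about metric spaces alone.

\begin{cor}
Let $g_0$ be smooth, with distance function $d_0$. Given $d_{j-1}$, let $\mu_x$ be the heat kernel measure at time $\tau_j$ on $(M,d_{j-1})$, equipped with its $n$-dimensional Hausdorff measure. Let $d_j$ be the length metric induced by $(x,y)\mapsto W_2(\mu_x,\mu_y)$, where $W_2$ is taken with respect to $d_{j-1}$. Then for partitions of $[0,T]$ with $T<T_{\max}$,
\[
\max_j\,\sup_{x\ne y}\left|\frac{d_j(x,y)}{d_{g(t_j)}(x,y)}-1\right|\longrightarrow0\qquad\text{as }|\PP|\to0.\tag*{\qed}
\]
\end{cor}

\end{document}
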